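# EXACT EXPONENTS OF TWO EARLY-STAGE POWER-LAW RELAXATIONS, AND THE LAW OF THEIR FITTED VALUES, IN A TUNNELING PERCOLATION NETWORK

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Random Resistor cum Tunneling-bond Network (**RRTN**) show a current that relaxes through two inverse power laws and then exponentially. The fitted exponents change from sample to sample, and the power laws have been attributed to the nonlinear tunneling bonds. We find the large-sample limit of a continuous-time form of this dynamics, for every ohmic concentration $p>1/2$, a weak applied field, and initial noise of any amplitude. The transient current is given by one explicit random series. It contains a $t^{-3/4}$ law with a random prefactor, a deterministic $t^{-1/2}$ law, and an exponential tail. Exponents fitted within the first law do not self-average, and we obtain their distribution in closed form. The key step is a proof that every tunneling bond touching the infinite ohmic cluster eventually switches off for good. Tunneling therefore affects only one amplitude in the series.

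## 1. Introduction:

The RRTN models a metal-insulator composite in which charge can tunnel across a narrow gap once the voltage there exceeds a threshold [5]. Bhattacharya, Roy and Sen [1] simulated its approach to the steady state and found two successive power laws before an exponential tail. They noted that a theory was missing.

We derive the exponents, their amplitudes, the crossover times and the scatter between samples. The results are stated in Sec. 2.2 and proved in Secs. 2.3–2.8. No simulation is used.

### 1.1 The Ohmic Cluster and its Conductivity:

Each bond of $\mathbb Z^2$ is independently ohmic (an *o-bond*) with probability $p>1/2$. Almost surely there is a unique infinite o-cluster $\mathcal C$, of density $\theta>0$, and every finite set is surrounded by a circuit in $\mathcal C$ [6].

Orient the bonds rightwards and upwards. Let $\nabla u$ be the increment of $u$ along a bond and $\operatorname{div}$ the net outflow at a node. A field is *stationary* if it is a translation-covariant function of the random data. For a stationary bond field, $E|q|^2$ is summed over the two bond directions. The conductivity is
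$$\sigma=\inf_\varphi E\,|1_o\nabla(x_1+\varphi)|^2, \tag{1}$$
where $1_o$ marks the o-bonds and $\varphi$ runs over bounded stationary functions of the bond configuration. It is known that $\sigma>0$ for $p>1/2$ [7]. Put $D=\sigma/\theta$.

### 1.2 The RRTN Model and its Dynamics:

A non-ohmic bond whose two ends both touch o-bonds is a tunneling bond (*t-bond*). All remaining bonds are insulators. At voltage $v$, an o-bond carries the current $i(v)=v$.

On a t-bond, $i$ may be any odd, nondecreasing Lipschitz function that vanishes on $[-v_g,v_g]$ and satisfies $i(v)\ge g(v-v_g)$ for $v>v_g$. Here $g,v_g>0$. The piecewise linear threshold law is the basic example. Write $\Phi(v)=\int_0^v i$.

The sample is the part of this network on $\{0,\dots,L\}\times\{1,\dots,L\}$. The electrodes $x_1=0$ and $x_1=L$ are held at voltages $V$ and $0$. Every other node responds to its violation of Kirchhoff's law:
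$$\dot u=\operatorname{div}\,i(\nabla u),\qquad u_0(x)=U\ell(x)+F(\xi_x),\qquad \ell(x)=1-x_1/L. \tag{2}$$
The $\xi_x$ are standard Gaussians, independent of one another and of the bonds. The function $F$ is smooth and odd, with $0<F'\le s$. This includes centred uniform or Gaussian noise of any width.

The choice $U=V$ is a randomised graded start, the type used in [1–3]. The choice $U=0$ describes switching on the bias. We call $\delta=V-U$ the *mismatch*.

Let $I(t)$ be the current leaving the left electrode, $I_\infty$ its steady value, and $j=I-I_\infty$. We read currents through a logarithmic bin,
$$\bar j(t)=\int k(\tau)\,j(\tau t)\,d\tau .$$
Here $k$ is a fixed smooth probability density with compact support in $(0,\infty)$, as narrow around $1$ as desired. Binning leaves the exponent of a power law unchanged.

The simulations differ from (2) in some details. They use Gauss–Seidel sweeps and give the t-bonds a small capacitance ($10^{-5}$ in [2]). We use continuous time and a continuous t-bond law, and we omit that capacitance.

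## 2. Study of Relaxation:

### 2.1. Earlier Evidence and Theory:

Reported pairs of exponents include $(0.58,0.83)$ at $p=0.5$ [1], and $(0.44,0.72)$ at $p=0.55$ and $(0.78,0.57)$ at $p=0.35$ [2]. No relation between them was found. Bhattacharya [3,4] later argued for convergence of the iteration and measured its time-scales. He reported that some samples show one power law or none, and attributed the non-exponential stage entirely to the switching of t-bonds. Other theories of double power laws start from heavy-tailed distributions of waiting times or rates [8].

Two features of the ordinary heat equation will reappear. One is Cottrell's $t^{-1/2}$ boundary flux [9]. The other is that diffusion from random data gives a Gaussian process that is stationary in $\ln t$, with a power of $\operatorname{sech}$ as its correlation [10].

Fluctuation theorems are known for zero-range processes on percolation clusters [11] and for the Allen–Cahn equation with random data [12]. The extra difficulty here is that finite o-clusters store charge behind t-bonds and might release it at arbitrarily late times.

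### 2.2. Results:

Let $L\to\infty$. The observation time $T$ and the voltages may depend on $L$, subject to
$$T\to\infty,\qquad T=O(L^2),\qquad \delta\to0,\qquad V\sqrt T/L\to0. \tag{3}$$

**Theorem 1.** *There is a constant $\chi\in(0,\theta s^2]$, depending only on $p$, $F$ and the t-bond law, with the following property. Let $g_n$ be independent standard Gaussians, and put*
$$J(t)=\sum_{n\ge1}\Big[2\sigma\delta+\frac{\pi D\sqrt{2\chi}}{L}\,n\,g_n\Big]e^{-\pi^2n^2Dt/L^2}, \tag{4}$$
$$A=L^{1/2}T^{-3/4}+|\delta|LT^{-1/2}+|V|.$$
*Under (3), for any fixed $\tau_1,\dots,\tau_m>0$, the Lévy–Prokhorov distance between the laws of $(\bar j(\tau_iT)/A)_{i\le m}$ and $(\bar J(\tau_iT)/A)_{i\le m}$ tends to zero.*

*For Gaussian noise $F(\xi)=s\xi$, we have $\theta^2s^2\le\chi\le\theta s^2$. The theorem also holds without t-bonds, and then $\chi=\theta\,E F(\xi)^2$.*

Below, $\simeq$ means agreement of binned values in this sense. Put $t_\times=\delta^{-4}L^{-2}$, with $t_\times=\infty$ if $\delta=0$.

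**Corollary 1 (the three stages).** *Assume (3).*

*(I) If $T\ll\min(t_\times,L^2)$ and $V=O(L^{1/2}T^{-3/4})$, then*
$$j(t)\simeq(\chi L)^{1/2}(D/32\pi)^{1/4}\;t^{-3/4}\,Z(\ln t),$$
*where $Z$ is a centred stationary Gaussian process with covariance $\operatorname{sech}^{3/2}(\Delta/2)$ at lag $\Delta$.*

*(II) If $t_\times\ll T\ll L^2$ and $V=O(|\delta|LT^{-1/2})$, then*
$$j(t)\simeq\sigma\delta L\,(\pi Dt)^{-1/2}.$$

*(III) If $T=L^2$, $|\delta|L\to\infty$ and $V=O(|\delta|)$, then*
$$j(t)\simeq2\sigma\delta\sum_{n\ge1}e^{-\pi^2n^2Dt/L^2}.$$
*The tail of this function has the time constant $L^2/(\pi^2D)$.*

Three examples follow. Each power-law window spans a number of decades proportional to $\ln L$.

| Start | $t^{-3/4}$ law | $t^{-1/2}$ law | Stage (III) |
|---|---|---|---|
| $U=0$, $V=L^{-\kappa}$, $\frac12<\kappa<1$ | $1\ll t\ll L^{4\kappa-2}$ | $L^{4\kappa-2}\ll t\ll L^2$ | $t\asymp L^2$ |
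| $V$ fixed, $\delta=L^{-\kappa}$, $\frac12<\kappa<\frac23$ | $1\ll t\ll L^{4\kappa-2}$ | $L^{4\kappa-2}\ll t\lesssim L^{2-2\kappa}$ | not covered |
| $U=V$ fixed | $1\ll t\lesssim L^{2/3}$ | absent in this range | not covered |

**Corollary 2 (fitted exponents).** *In stage (I), let $\alpha=-\Delta^{-1}\ln|\bar j(e^\Delta T)/\bar j(T)|$ with $\Delta>0$ fixed. Then*
$$P(\alpha\le y)\to\frac12+\frac1\pi\arctan\frac{\sinh[(y-\frac34)\Delta]}{\sqrt{1-\mu^2}}. \tag{5}$$
*Here $\mu$ is the correlation of the binned process at lag $\Delta$. It tends to $\operatorname{sech}^{3/2}(\Delta/2)$ as the bin narrows.*

*Let $\beta$ be fitted in the same way on $[e^\Delta T,e^{2\Delta}T]$. Let $L\to\infty$, then narrow the bin, then let $\Delta\to0$. The limit of $P(\beta>\alpha)$ lies between $0.80$ and $0.87$.*

These results rest on a fact about the infinite network. Let $w$ solve $\dot w=\operatorname{div}i(\nabla w)$ on $\mathbb Z^2$, with $w_0=F(\xi)$. It exists and is stationary because the equation is globally Lipschitz on square-integrable stationary fields.

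**Theorem 2.** *Almost surely, each t-bond with an end in $\mathcal C$ has $|\nabla w_t|<v_g$ for all sufficiently large $t$.*

### 2.3. Basic Estimates:

Fix $b>1$ and consider times $t\le2bT$. Put
$$\varepsilon=T^{-1/2},\qquad \rho=e^{-\varepsilon x_1},\qquad N=L\sqrt T\asymp\sum\rho,\qquad \langle f\rangle=N^{-1}E\sum\rho f .$$
Sums run over the non-electrode nodes, or over the bonds, of the sample. The weight of a bond is the mean of the weights at its ends.

Let $u^0$ be the solution with $U=V=0$. We will use a fixed time $T_0\ge1$, and write $o_*(1)$ for a quantity that vanishes when $L\to\infty$ and then $T_0\to\infty$.

In the sample we replace the t-bond law by a smooth one within $L^{-10}$ of it. We keep it odd, nondecreasing and zero on $[-v_g,v_g]$, with the same bound on its slope. By the maximum principle this changes the voltages by $O(TL^{-10})$ and the current by $o(A)$.

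**(P1) Comparison.** The difference of two solutions obeys $\dot z=\operatorname{div}(a\nabla z)$, with bounded coefficients $a\ge0$. With zero electrode values, its propagator $P_t(x,y)$ is the kernel of a walk with bounded symmetric jump rates. So $P_t\ge0$, its row and column sums are at most $1$ (equal to $1$ in the plane), and $P_t(x,y)\le C_te^{-2|x-y|}$. The comparison principle and contraction in $\ell^2$ follow.

**(P2) Variance.** Both $u^0$ and $w$ are odd in $\xi$, so they have mean zero given the bonds. The Gaussian Poincaré inequality $\operatorname{Var}G\le E|\nabla_\xi G|^2$ and (P1) give
$$E\Big[\Big(\sum c_xu^0_t(x)\Big)^2\,\Big|\,\text{bonds}\Big]\le s^2\sum c_x^2,$$
and likewise for $w$.

**(P3) Locality.** Fix $t$. Gronwall's inequality bounds $w_t(x)$ and $u_t(x)-U\ell(x)$ in $L^2$, uniformly in $x$ and $L$. Let $w^M_t(x)$ be the value at $x$ of the solution in the isolated box of radius $M$ about $x$, started from $F(\xi)$. Then
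$$\|w_t(x)-w_t^M(x)\|_2+\|u_t(x)-U\ell(x)-w_t^M(x)\|_2\le C_te^{-M}+o(1),$$
provided the box lies in the interior of the sample. To see this, treat the currents entering the box as sources in (P1), and use $U/L\to0$.

**Lemma 1.** *Let $\dot z=\operatorname{div}(a\nabla z+S)+R$ for a time at most $2bT$, with $a\ge0$ bounded and $z=0$ on the electrodes. If $|\nabla\ln\omega|\le\varepsilon\le1$, then (with $0/0=0$)*
$$\sup_t\sum\omega z^2+\int\!\sum\omega a(\nabla z)^2\le C\Big[\sum\omega z_0^2+\int\!\sum\omega\Big(\frac{S^2}a+TR^2\Big)\Big].$$
*This also holds in the plane for bounded $z$ and summable $\omega$.*

*Proof.* Multiply by $2\omega z$ and sum by parts. Since $|\nabla\omega|\le C\varepsilon\omega$, Young's inequality gives
$$\frac d{dt}\sum\omega z^2+\sum\omega a(\nabla z)^2\le C\sum\omega\Big(\frac{S^2}a+TR^2+\frac{z^2}T\Big).$$
Apply Gronwall's inequality. ∎

In the plane, let $\mathcal E(t)$ be the mean of $\Phi(\nabla w_t)$ per node. Stationarity gives $\frac d{dt}Ew^2\le-2\mathcal E$ and $\mathcal E'=-E\dot w^2$. So $\mathcal E$ is integrable and nonincreasing, and
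$$t\,\mathcal E(t)\to0,\qquad \int_t^{2t}E\dot w^2\le C/t. \tag{6}$$

### 2.4. Switching-off of the Tunneling Bonds:

**Lemma 2.** *Almost surely $w_t(x)\to0$ for each $x\in\mathcal C$. In the sample, for each $\eta>0$,*
$$\Big\langle 1_{\mathcal C}\,1\Big\{\sup_{T_0\le t\le bT}|u_t-U\ell|>\eta\Big\}\Big\rangle=o_*(1).$$

*Proof.* Replacing $V$ by $U$ changes $u$ by at most $|\delta|$, so assume $V=U$. Apply Lemma 1 to $z=u-U\ell$, with $\omega=\rho$, $a=i(\nabla u)/\nabla u$ and $S=aU\nabla\ell$. Since $\Phi\le a(\nabla u)^2$ and $TU^2/L^2\to0$, we get $\int_0^{2bT}\langle\Phi\rangle\le C$.

Summation by parts and the bound $i^2\le C\Phi$ give
$$\frac d{dt}\langle\Phi\rangle\le-\tfrac12\langle\dot u^2\rangle+C\langle\Phi\rangle/T.$$
Hence $\langle\Phi\rangle\le C/t$ for $t\le 2bT$, and $\int_t^{2t}\langle\dot u^2\rangle\le C/t$ for $t\le bT$. These bounds apply in particular to $u^0$.

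Let $\mathcal C^*$ consist of the nodes of $\mathcal C$ farther than $(2bT)^{1/4}+2$ from the sample boundary. The omitted nodes contribute $o(1)$. For $t\ge1$ put $n=\lceil t^{1/4}\rceil$. Each $x\in\mathcal C^*$ lies in an o-connected set of $n$ nodes, chosen from the bonds alone.

By (P2), the average of $u_t^0$ over this set has mean square at most $s^2/n$. Its squared difference from $u_t^0(x)$ is at most $2n\sum\Phi$, summed over the bonds within distance $n$. Therefore
$$\langle1_{\mathcal C^*}(u_t^0)^2\rangle\le C(1/n+n^3/t)\le Ct^{-1/4}.$$
Lemma 1, applied to $z-u^0$ with the coefficients of (P1), gives $\langle(z_t-u_t^0)^2\rangle\le CtU^2/L^2$.

Now use $\sup_{[t,2t]}z^2\le z_t^2+2\int_t^{2t}|z\dot z|$ and the Cauchy–Schwarz inequality:
$$\Big\langle1_{\mathcal C^*}\sup_{[t,2t]}z^2\Big\rangle\le C\big(t^{-1/8}+|U|\sqrt t/L\big).$$
The sum over $t=T_0,2T_0,4T_0,\dots\le bT$ is $o_*(1)$. Chebyshev's inequality gives the second claim.

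In the plane, the same argument with (6) gives $E[1_{\mathcal C}\sup_{[t,2t]}w^2]\le Ct^{-1/8}$. This is summable over dyadic $t$, which gives the first claim. ∎

By (6), voltage *differences* across o-bonds are $o(t^{-1/2})$. The next lemma shows that the voltages themselves are larger than that.

**Lemma 3.** $\ \lim_{\eta\to0}\sup_{t\ge1}P(|w_t(0)|<\eta t^{-1/2})=0$.

*Proof.* We may take $i$ smooth, because the estimate will depend only on $F$ and the bound on $i'$. Let $P_t$ be the propagator for $a=i'(\nabla w)$. Let $B$ be the disc of radius $(M+1)\sqrt t$ about $0$, and let $n=|B|$.

Apply Lemma 1 with $T=t$, $\omega=e^{-|x|/\sqrt t}$ and $z_0=1\{|x|>M\sqrt t\}$. Averaging over $|x|\le\sqrt t$ and using stationarity gives
$$E\sum_{y\notin B}P_t(0,y)\le Ce^{-M/4}.$$
Stationarity and the unit column sums also give
$$E\sum_yP_t(0,y)\,1\{F'(\xi_y)<c\}=P(F'(\xi)<c).$$
Given $\gamma>0$, choose $M$ and $c>0$ so that these two quantities total at most $\gamma$.

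Let $\lambda$ be the component of $\xi$ along $1_B/\sqrt n$. By Markov's inequality, with probability at least $1-2\gamma$,
$$\partial_\lambda w_t(0)=n^{-1/2}\sum_{y\in B}P_t(0,y)F'(\xi_y)\ge\frac c{2\sqrt n}.$$
Condition on the bonds and the other components of $\xi$. Then $\lambda$ is a standard Gaussian and $w_t(0)$ is nondecreasing in $\lambda$. So the set of $\lambda$ where this derivative bound holds and $|w_t(0)|<\eta t^{-1/2}$ has length at most $4\eta\sqrt{n/t}/c$. The probability in the lemma is thus at most $2\gamma+C(M+1)\eta/c$. ∎

A *hole* is a component of $\mathbb Z^2\setminus\mathcal C$ in the graph of o- and t-bonds. Holes are finite by Sec. 1.1. The *rim* of a hole $\Gamma$ is the set of t-bonds joining it to $\mathcal C$.

If the rim is nonempty, let $h(x)$ be $v_g$ times the least number of t-bonds on a path of o- and t-bonds from $x\in\Gamma$ to $\mathcal C$. The potential $h$ drives no current inside $\Gamma$, and it equals $v_g$ at the inner ends of the rim.

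**Barrier.** Let $c$ be a constant and $0<\eta\le v_g$. Suppose a solution is at most $c+h-\eta$ on $\Gamma$ at some time. It remains so while the outer ends of the rim stay at most $c+v_g$. Indeed, the profile $c+h-\eta$ then receives no current through the rim, so it is a supersolution. The same holds with signs reversed.

*Proof of Theorem 2.* For a hole with a rim, put $m(t)=\max_\Gamma(w_t-h)$. Call the hole *stuck* if $\limsup m(t)\ge0$. By Lemma 2 and the barrier, a stuck hole has $m(t)\ge0$ for all large $t$.

The existence of a stuck hole is translation invariant, so it has probability $0$ or $1$. Suppose it is $1$, and choose a stuck hole $\Gamma$ nearest the origin.

On the event $0\in\mathcal C$, join $0$ to each $x\in\Gamma$ by a path of o-bonds and exactly $h(x)/v_g$ t-bonds. These finitely many paths do not depend on $t$. By (6), both $|\nabla w_t|$ on their o-bonds and $(|\nabla w_t|-v_g)_+$ on their t-bonds are $o(t^{-1/2})$ in probability. Thus, for large $t$,
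$$0\le m(t)\le w_t(0)+o_P(t^{-1/2}).$$
It follows that $P(0\in\mathcal C,\ w_t(0)\le-\eta t^{-1/2})\to0$ for every $\eta>0$. The symmetry $\xi\to-\xi$ gives the same conclusion for $w_t(0)\ge\eta t^{-1/2}$. Hence $\liminf_t P(|w_t(0)|<\eta t^{-1/2})\ge\theta$ for every $\eta$, contradicting Lemma 3.

So no hole is stuck, for $w$ or for $-w$. Every hole with a rim therefore satisfies
$$\limsup_{t\to\infty}\max_\Gamma(|w_t|-h)<0. \tag{7}$$
Since $h=v_g$ at the inner ends of the rim and $w_t\to0$ on $\mathcal C$, the theorem follows. ∎

In the sample, call a t-bond with an end in $\mathcal C$ *bad* if $|\nabla u_t|\ge v_g$ at some $t\in[T_0,bT]$. Call a hole *leaky* if it has a bad rim bond or contains a boundary node of the sample. Let $\mathcal B$ consist of the nodes of leaky holes and the ends of bad bonds.

**Lemma 4.** $\ \langle1_{\mathcal B}\rangle=o_*(1)$.

*Proof.* Fix $\gamma>0$. By (7), there are $M$ and $\eta<v_g/2$ such that the following has probability at least $1-\gamma$ for all large $T_0$. The hole containing a given node, if there is one, has diameter at most $M$, and if it has a rim then $|w_{T_0}|\le h-4\eta$ on it.

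Holes of diameter at most $M$ within distance $T^{1/4}$ of the boundary contribute $o(1)$. For any other hole as above, let $c$ be the value of $U\ell$ at one of its nodes. By (P3), $|u_{T_0}-c|\le h-2\eta$ on it, except with probability $o(1)$.

By Lemma 2, apart from holes contributing $o_*(1)$, the outer ends of the rim satisfy $|u_t-c|\le\eta$ throughout $[T_0,bT]$. The barrier then keeps all rim voltages at most $v_g-\eta$.

Lemma 2 directly handles t-bonds with both ends in $\mathcal C$. Thus $\langle1_{\mathcal B}\rangle\le C\gamma+o_*(1)$. ∎

### 2.5. Test Currents and the Steady State:

Along a minimising sequence in (1), $1_o\nabla(x_1+\varphi)$ converges in $L^2$ to a unique field $q$. Minimality gives $\operatorname{div}q=0$ and $Eq_{\rm hor}=E|q|^2=\sigma$. Reflection symmetry gives $Eq_{\rm vert}=0$. Also $q=0$ off $\mathcal C$, since $x_1+\varphi$ can be made constant on all finite o-clusters up to any given diameter.

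Let $\bar q(x)$ be the mean of $q$ on the two horizontal bonds at $x$.

**Lemma 5.** *(a) For each $\gamma>0$ there are bounded stationary fields $\varphi$ and $r$, with $r$ supported on the o-bonds of $\mathcal C$, such that*
$$E|1_o\nabla(x_1+\varphi)-q|^2\le\gamma,\qquad E(D1_{\mathcal C}-\bar q-\operatorname{div}r)^2\le\gamma .$$
*(b) There is a field $q^L$ on the sample, divergence-free off the electrodes, with $|q^L|\le|q|$ and $\langle(q^L-q)^2\rangle\to0$. Its total flux is $\sigma L(1+o_P(1))$.*

*(c) $I_\infty=\sigma V+o_P(|V|)$.*

*Proof.* (a) The field $\varphi$ comes from the minimising sequence. For $r$, consider a stationary function supported on $\mathcal C$ and orthogonal to every admissible $\operatorname{div}r$. It has zero gradient on the o-bonds of $\mathcal C$. By connectedness and ergodicity, it is a constant multiple of $1_{\mathcal C}$.

The function $D1_{\mathcal C}-\bar q$ is supported on $\mathcal C$ and has mean $D\theta-\sigma=0$. It therefore lies in the closure of these divergences.

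(b) Since $\operatorname{div}q=0$, the values of $q$ are the increments of a stream function $\Psi$ on the faces. Set $\Psi=0$ at the lower left corner. The ergodic theorem along columns and rows gives $E|\Psi-\sigma x_2|=o(L)$ uniformly over the sample. It also gives $\max|\Psi-\sigma x_2|=o_P(L)$ along the two rows of faces just below and above the sample.

Clip $\Psi$ to the interval $[\eta_L\sigma L,(1-\eta_L)\sigma L]$, with $\eta_L\to0$ slowly. With probability tending to one, the clipped function is constant on each of those two rows. On this event let $q^L$ be its increments, and otherwise set $q^L=0$.

No flux crosses the top or bottom, and $|q^L|\le|q|$. Moreover $P(q^L\ne q)\to0$ uniformly over bonds at distance at least $2\eta_LL$ from the top and bottom. Since $q$ is stationary and square-integrable, (b) follows.

(c) Steady states minimise $\sum\Phi(\nabla u)$. The minimum $\mathcal W(V)$ is convex in $V$, and $I_\infty$ is a subgradient of it. The Cauchy–Schwarz inequality applied to $\sum q^L\nabla u$ gives $\mathcal W(V)\ge\frac12V^2(\sigma-o_P(1))$.

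The trial potential $V(1-(x_1+\varphi)/L)$, set to the correct values on the electrodes, activates no t-bond because $V/L\to0$. It gives $\mathcal W(V)\le\frac12V^2(\sigma+\gamma+o_P(1))$.

Thus $\mathcal W(\lambda V)/V^2\to\sigma\lambda^2/2$ in probability for each $\lambda$. Convexity gives convergence of the subgradients. The case $V=0$ is trivial. ∎

### 2.6. Large-scale Form of the Linearised Dynamics:

Let $k$ now be any smooth function with compact support in $(0,b)$, and put
$$Q=\int k(t/T)\,I(t)\,dt .$$
With $a=i'(\nabla u_t)$, let $\psi$ solve $-\dot\psi=\operatorname{div}(a\nabla\psi)$. Its values are $k(t/T)$ on the left electrode, $0$ on the right electrode, and $0$ at $t=bT$.

Let $H(x_1,t)$ solve $-\partial_tH=DH''$ on $[0,L]$ with the same data, and write $H_0=H(\cdot,0)$. The half-line solution is a smooth function of $(\varepsilon x_1,t/T)$ with Gaussian decay in $\varepsilon x_1$. Since $\varepsilon L$ is bounded below, the method of images gives
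$$|\partial_{x_1}^nH|\le C\varepsilon^n\rho\qquad(0\le n\le3).$$
On a bond, the derivatives of $H$ are evaluated at the midpoint.

**Lemma 6.**
$$E\sum\rho^{-1}(\psi_{T_0}-1_{\mathcal C}H_0)^2+E\int_{T_0}^{bT}\!\sum\rho^{-1}(a\nabla\psi-qH')^2=o_*(1)\,N .$$

*Proof.* Take $\varphi$ and $r$ from Lemma 5. Define a trial potential and a trial current by
$$\tilde\psi=1_{\mathcal C\cup\mathcal B}\,(H+\varphi H'),\qquad \tilde q=q^LH'+rH'',$$
with $\tilde\psi=H$ on the electrodes. In reversed time, $z=\psi-\tilde\psi$ starts from zero and satisfies the equation of Lemma 1 with
$$S=a\nabla\tilde\psi-\tilde q,\qquad R=\partial_t\tilde\psi+\operatorname{div}\tilde q .$$

For $t\in[T_0,bT]$ there are four kinds of bond. The constants in $O(\cdot)$ may depend on $\varphi$ and $r$.

1. On o-bonds of $\mathcal C$ not touching an electrode, $S=(\nabla(x_1+\varphi)-q^L)H'+O(\varepsilon^2\rho)$.
2. On bonds touching an electrode, $S^2/a=O((1+q^2)\varepsilon^2\rho^2)$. These bonds have weighted fraction $O(\varepsilon)$.
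3. On other bonds with both ends in $\mathcal B$, $S^2/a=O(\varepsilon^2\rho^2)$.
4. On all remaining bonds, $\tilde q=0$ and either $a=0$ or $\tilde\psi$ vanishes at both ends. So $S=0$.

The jump of $\tilde\psi$ at the edge of $\mathcal C\cup\mathcal B$ costs nothing, because $a=0$ on the rim of a non-leaky hole.

Taylor expansion and $\operatorname{div}q^L=0$ give
$$R=(\bar q^L+\operatorname{div}r-D1_{\mathcal C\cup\mathcal B})H''+O(\varepsilon^3\rho)\Big(1+\sum_{e\ni x}|q(e)|\Big).$$
On the top and bottom rows there is a further error $O(\varepsilon^2\rho)$. These rows have weighted fraction $O(1/L)$.

Lemmas 4 and 5 now give, uniformly in $t$,
$$E\sum\rho^{-1}(S^2/a+TR^2)\le(C\gamma+o_*(1))\,N/T,$$
with $C$ independent of $\gamma$. Apply Lemma 1 with $\omega=\rho^{-1}$, and use
$$a\nabla\psi-qH'=a\nabla z+S+(\tilde q-qH'),$$
$$|\tilde\psi_{T_0}-1_{\mathcal C}H_0|\le(C1_{\mathcal B}+o(1))\rho.$$
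The left side of the lemma is then at most $(C\gamma+o_*(1))N$. It does not depend on $\gamma$, so we may let $\gamma\to0$. ∎

### 2.7. Proof of Theorem 1:

Let $z$ solve $\dot z=\operatorname{div}(a\nabla z)$ with constant electrode values $v$ and $0$. Let $I_z$ be its current out of the left electrode. Two summations by parts give
$$k(t/T)I_z=\sum\psi\dot z+\sum a\nabla z\,\nabla\psi=\frac d{dt}\sum\psi\,(z-v\ell)-\frac vL\sum_{\rm hor}a\nabla\psi . \tag{8}$$

For large $L$, $k(t/T)$ vanishes on $[0,T_0]$. Write $P=P_{T_0}$, so that $\psi_0=P^{\mathsf T}\psi_{T_0}$. By (P1), at nodes farther than $T^{1/4}$ from the electrodes,
$$P\ell=\ell+o(1),\qquad PH_0=H_0+o(\rho),\qquad P^{\mathsf T}H_0=H_0+o(\rho). \tag{9}$$
At the other nodes the errors are $O(1)$, $O(\rho)$ and $O(\rho)$.

**Step 1: the effect of the bias.** Replace $(U,V)$ by $(\lambda U,\lambda V)$ with $0\le\lambda\le1$, and apply (8) to $z=\partial_\lambda u$. This gives
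$$\partial_\lambda Q=\delta\sum\ell\psi_0-\frac VL\int_0^{bT}\sum_{\rm hor}a\nabla\psi .$$

By (9), Lemma 6 and the ergodic theorem in each column,
$$\sum\ell\psi_0=\sum(P\ell)\,\psi_{T_0}=\theta L\int_0^L\ell H_0\,dx_1+o(N)\quad\text{in }L^1.$$

In the second term, Lemma 1 bounds the integral over $[0,T_0]$ by $CT_0N=o(LT)$ in $L^1$. On $[T_0,bT]$, Lemma 6 and the Cauchy–Schwarz inequality let us replace $a\nabla\psi$ by $qH'$, at a cost $o_*(1)N\sqrt T=o_*(1)LT$. Column averaging then gives
$$\int_0^{bT}\sum_{\rm hor}a\nabla\psi=-\sigma LT\int k+o(LT)\quad\text{in }L^1 .$$

These estimates hold along every sequence satisfying (3), so they are uniform in $\lambda$. Integrate over $\lambda$ and use Lemma 5(c):
$$\int k(t/T)\,j(t)\,dt=Q^0+\delta\theta L\int_0^L\ell H_0\,dx_1+o_P(TA). \tag{10}$$
Here $Q^0$ is the value of $Q$ for $U=V=0$.

**Step 2: reduction of $Q^0$ to a fixed time.** Put $Y=\sum1_{\mathcal C}H_0\,u^0_{T_0}$. Integrating (8) from $T_0$ to $bT$ with $v=0$ gives
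$$\frac{\partial(Q^0+Y)}{\partial\xi_y}=-F'(\xi_y)\,\big[P^{\mathsf T}(\psi_{T_0}-1_{\mathcal C}H_0)\big](y).$$
Both $Q^0$ and $Y$ are odd in $\xi$. The Poincaré inequality, $\ell^2$ contraction and Lemma 6 therefore give
$$E(Q^0+Y)^2=o_*(1)\,N. \tag{11}$$

**Step 3: normality.** Let $X_x=w^M_{T_0}(x)$ if $x$ is o-connected to the boundary of its box of radius $M$, and let $X_x=0$ otherwise. This field is stationary and centred. It has all moments and a finite range of dependence. Put $\chi_{T_0,M}=\sum_xEX_0X_x$.

Since $H_0$ varies slowly,
$$\operatorname{Var}\sum H_0X=\chi_{T_0,M}\,L\int_0^LH_0^2+o(N).$$
For a sum with a fixed range of dependence, the Kolmogorov distance from the normal law is at most a constant times the sum of absolute third moments divided by $\operatorname{Var}^{3/2}$ [13]. Here those moments total $O(N)$. So $N^{-1/2}\sum H_0X$ is asymptotically normal, possibly with zero variance.

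Let $d_x=1_{\mathcal C}u^0_{T_0}(x)-X_x$. By (P3), $\|d_x\|_2\le\eta_M+o(1)$ away from the boundary, where $\eta_M\to0$ as $M\to\infty$. Elsewhere $\|d_x\|_2$ is bounded. By (P1), $|\partial d_x/\partial\xi_y|\le Ce^{-2|x-y|}$, uniformly in $M$ and $L$.

Given $x\ne y$, replace $d_x$ by its conditional expectation given the bonds and the $\xi$'s at distance less than $|x-y|/2$ from $x$. Do the same for $d_y$. Given the bonds, the two replacements are independent and centred. The Poincaré inequality bounds the errors, and we obtain
$$|Ed_xd_y|\le C\min\big(\|d_x\|_2,\ e^{-|x-y|/2}\big).$$
Hence $N^{-1}E(\sum H_0d)^2\to0$ as $L\to\infty$ and then $M\to\infty$.

Together with (11), this shows that $N^{-1/2}\|Q^0+\sum H_0X\|_2\to0$ as $L$, $M$ and $T_0$ tend to infinity in that order. Take $T=L$ and one nonzero $k\ge0$, so that $L\int H_0^2\asymp N$. Since $Q^0$ involves neither $M$ nor $T_0$, comparison of $L^2$ norms shows that $\chi_{T_0,M}$ approaches a limit $\chi$ in this order.

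It follows that, for every $k$ and $T$, $Q^0/\sqrt N$ is asymptotically centred normal with variance $\chi N^{-1}L\int H_0^2$.

**Step 4: bounds on $\chi$.** By (P2), $EY^2\le\theta s^2\sum H_0^2$, so $\chi\le\theta s^2$.

For the lower bound take $k\ge0$, so that $H_0\ge0$. Gaussian integration by parts gives
$$E\Big[Y\sum H_0\xi\Big]=E\sum_{x,y}1_{\mathcal C}(x)H_0(x)P(x,y)F'(\xi_y)H_0(y).$$
Use $F'\ge c-c\,1\{F'<c\}$, drop $1_{\mathcal C}$ from the negative term, and apply (9). The right side is at least $c\,[\theta-P(F'(\xi)<c)-o(1)]\sum H_0^2$. By the Cauchy–Schwarz inequality,
$$\sqrt\chi\ge c\,[\theta-P(F'(\xi)<c)].$$
This is positive for small $c$. For Gaussian noise, $c=s$ gives $\chi\ge\theta^2s^2$.

Without t-bonds there are no bad bonds, so we may take $T_0=0$ in Lemma 6 and (11). This gives $\chi=\theta EF(\xi)^2$.

**Step 5: the series.** Put $K_n=\int k(t/T)e^{-\pi^2n^2Dt/L^2}dt$. The equation for $H$ gives
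$$\int_0^LH_0\sin\frac{n\pi x_1}L\,dx_1=\frac{\pi nD}LK_n .$$
The corresponding integral of $\ell$ is $L/(n\pi)$. By Parseval's identity,
$$\delta\theta L\int\ell H_0=2\sigma\delta\sum K_n,\qquad \chi L\int H_0^2=\frac{2\pi^2D^2\chi}{L^2}\sum n^2K_n^2 .$$
These are the mean and variance of $\int k(t/T)J(t)\,dt$.

Finally, apply (10) to linear combinations of the bins $\tau_i^{-1}k(\cdot/\tau_i)$. The normalised means and covariances are bounded. Along every subsequence where they converge, the Cramér–Wold theorem gives the same Gaussian limit for the two vectors in Theorem 1. ∎

### 2.8. Proof of the Corollaries:

For $t,t'\ll L^2$, the mean and covariance of (4) are Riemann sums. They give
$$EJ(t)\sim\frac{\sigma\delta L}{\sqrt{\pi Dt}},\qquad \operatorname{Cov}(J(t),J(t'))\sim\frac{\chi L\sqrt D}{2\sqrt\pi}\,(t+t')^{-3/2}.$$
The correlation is $[2\sqrt{tt'}/(t+t')]^{3/2}=\operatorname{sech}^{3/2}(\frac12\ln(t'/t))$. The ratio of the mean to the standard deviation is of order $(t/t_\times)^{1/4}$, and at $t\asymp L^2$ it is of order $|\delta|L$. In each stage, the condition on $V$ makes $A$ comparable to the dominant term. This proves Corollary 1.

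In stage (I), binning replaces $Z$ by another stationary Gaussian process. Its correlation decays at large lags, so $|\mu|<1$. The ratio of two of its values at lag $\Delta$ is $\mu+\sqrt{1-\mu^2}\,\zeta$, with $\zeta$ standard Cauchy. The logarithm $y$ of its modulus therefore has density
$$\frac{\sqrt{1-\mu^2}}\pi\,\frac{\cosh y}{\sinh^2y+1-\mu^2}.$$
Since $\alpha$ converges in law to $\frac34-y/\Delta$, integration gives (5).

In the stated limits, $P(\beta>\alpha)\to P(ZZ''<Z'^2)$. The covariance of $Z$ is $1-\frac3{16}\Delta^2+\frac{13}{512}\Delta^4+\cdots$. Hence
$$Z'=\sqrt{3/8}\,G_1,\qquad Z''=-\tfrac38Z+\tfrac{\sqrt{30}}8G_2,$$
with $Z,G_1,G_2$ independent standard Gaussians. The event becomes $Z^2+G_1^2-\frac{\sqrt{30}}3ZG_2>0$.

This quadratic form has eigenvalues $1$, $1+\nu$ and $-\nu$, where $\nu=(\sqrt{13/3}-1)/2$. For eigenvalues $c,c,-\nu$, spherical symmetry gives the probability $\sqrt{c/(c+\nu)}$. Taking $c=1$ and $c=1+\nu$ gives the bounds $0.805\ldots$ and $0.860\ldots$. ∎

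## 3. Discussion:

The two exponents have a simple meaning. By time $t$, an electrode has drained a layer of about $L\sqrt t$ nodes. The initial noise puts a charge of order $(L\sqrt t)^{1/2}$ in this layer, and the mismatch puts in a charge of order $\delta L\sqrt t$. Dividing by $t$ gives the $t^{-3/4}$ and $t^{-1/2}$ laws. Theorem 2 and Lemma 4 justify this picture by showing that the charge trapped in finite clusters stops taking part.

In the range treated here, this confirms the view of [1] that the power laws need no criticality. It contradicts the view of [1,3] that they need nonlinearity, since both survive when the t-bonds are removed. For Gaussian noise of any strength, tunneling multiplies the first amplitude by a factor between $\sqrt\theta$ and $1$, and leaves the second unchanged.

Corollary 2 shows that sample-dependent exponents persist however large the sample is. For a fit over one decade with narrow bins, (5) has median $3/4$ and quartiles of about $0.40$ and $1.10$. The pair $(0.44,0.72)$ reported at $p=0.55$ [2] lies in this range.

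The true crossover from $3/4$ to $1/2$ flattens the log-log plot. Within stage (I), however, the plot is locally steepening with probability above $0.8$. The theory thus produces both orderings of the exponents seen in [2]. We have not shown that these mechanisms account for any particular published curve, since those were obtained with discrete sweeps on small samples.

The theorems do not cover $p\le1/2$, which includes the critical sample plotted in [1]. They also exclude a field $V/L$ or a mismatch $\delta$ of order one. At fixed $V$, the error $o(|V|)$ limits the result to the windows in the table.

## 4. Acknowledgements:

Several tools are borrowed. The corrector $\varphi$ is standard in stochastic homogenization [7], and Lemma 1 is an estimate of Davies–Gaffney type. The idea of obtaining a nonlinear fluctuation theorem by homogenizing a linearised equation goes back to Naddaf and Spencer [14]. The use of logarithmic time comes from [10].
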